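\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\declaretheorem[numberlike=equation]{theorem}
\declaretheorem[numberlike=equation]{proposition}
\declaretheorem[numberlike=equation]{lemma}
\declaretheorem[numberlike=equation,style=definition]{example}
\declaretheorem[numberlike=equation,style=definition]{remark}

\newcommand{\iv}[1]{\ensuremath{[\![{#1}]\!]}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ch}{\mathrm{T}}
\newcommand{\eps}{\varepsilon}

\title{Beating Approximate Inclusion--Exclusion Is NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Boole's problem [{\em Laws of Thought}, 1854] asks for the interval of values that the probability of a union of $n$ events can take when the probabilities of some of their intersections are known. Kaski, Mannila, and Mohapatra [ESA 2026] proved that both endpoints of this interval are NP-hard to compute exactly. When all intersections of at most $k$ events are known, the approximate inclusion--exclusion formula of Linial and Nisan [{\em Combinatorica} 10 (1990) 349--365] estimates both endpoints within a factor $1+(n-1)/k^2$. This paper (i)~shows that this factor is asymptotically optimal, leading constant included: for all fixed $k\geq 2$ and $\eps>0$, it is NP-hard to approximate either endpoint within a factor $(1-\eps)n/k^2$, or within additive error $1/2-\eps$, even when a distribution with the given intersection probabilities is part of the input; and (ii)~extends the underlying reduction from satisfiability to orders $k$ that grow up to linearly in $n$.
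\end{abstract}

\section{Introduction}
\label{sect:introduction}

Let $B_1,B_2,\ldots,B_n$ be events, and assume that we know the probability $b_S$ of the intersection $\cap_{i\in S}B_i$ for every set $S$ in a family $\F$ of nonempty subsets of $[n]=\{1,2,\ldots,n\}$. How accurately can an efficient algorithm tell which probabilities are possible for the union $\cup_{i\in[n]}B_i$?

The question of finding the best bounds on the union is due to Boole~\cite{Boole}, and Hailperin~\cite{Hailperin} expressed its answer as a linear program with one variable for each cell of the Venn diagram. A {\em realization} of $b=(b_S:S\in\F)$ is a solution $x=(x_T:T\subseteq[n])$ of
\[
\sum_{T\subseteq[n]}x_T=1\,,\qquad
\sum_{T\supseteq S}x_T=b_S\ \ (S\in\F)\,,\qquad
x_T\geq 0\ \ (T\subseteq[n])\,,
\]
and its {\em union probability} is $1-x_\emptyset$. If $b$ has a realization, then $b$ is {\em feasible}, and the union probabilities of its realizations form a closed interval $I(b)$. Kaski, Mannila, and Mohapatra~\cite{KMM} recently proved that each endpoint of $I(b)$ is NP-hard to compute for feasible $b$, already for families of sets of size at most two.

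This leaves open how well the endpoints can be approximated. We say that a number $v$ approximates $u$ {\em within a factor} $\rho$ if $v\leq u\leq\rho v$. The classical setting, which is that of the Bonferroni inequalities, is the complete family of {\em order} $k$,
\[
\F_{n,k}=\{S\subseteq[n]:1\leq|S|\leq k\}\,.
\]
Here Linial and Nisan~\cite{LN} gave the following guarantee, whose short proof we recall in the appendix.

\begin{restatable}[Approximate inclusion--exclusion;~\cite{LN}]{proposition}{linialnisan}
\label{prop:ln}
From a feasible rational vector $b$ indexed by $\F_{n,k}$, one can compute in polynomial time a number that approximates every point of $I(b)$ within a factor $1+(n-1)/k^2$.
\end{restatable}

No single number can do much better, because the interval can be this wide.

\begin{example}[A wide interval]
\label{exa:wide}
Let $k=2$ and $n\geq3$, and let $b_S=2/(n+1)$ for singletons and $b_S=1/(n+1)$ for pairs. The uniform distribution on the $n+1$ sets $\{1\},\ldots,\{n\},[n]$ realizes $b$ with union probability $1$. A second realization takes a uniformly random subset of $[n]$ with probability $4/(n+1)$, and the empty set otherwise. Its union probability is less than $4/(n+1)$.
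\end{example}

A wide interval is no obstacle to approximating one specified endpoint, however. Moreover, the Linial--Nisan formula reads only the $k$ sums $\sum_{|S|=d}b_S$, so one could expect to gain much by using all of $b$, and still more by inspecting the data from which $b$ was computed. We show that in the worst case there is essentially nothing to gain.

\begin{restatable}[Main; optimal inapproximability of Boole's problem]{theorem}{main}
\label{thm:main}
Fix an integer $k\geq2$ and $\eps>0$. Let the input be a rational vector $b$ indexed by $\F_{n,k}$, together with the nonzero entries of a rational realization of $b$. It is NP-hard to approximate within a factor $(1-\eps)n/k^2$
\begin{enumerate}
\item the minimum of $I(b)$, and likewise
\item the maximum of $I(b)$.
\end{enumerate}
It is also NP-hard to approximate either one within additive error $1/2-\eps$. All of this remains true when the entries of $b$ have a common denominator bounded by a polynomial in $n$.
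\end{restatable}

The factor is optimal by Proposition~\ref{prop:ln}, and the additive error is optimal because the answer $1/2$ is always available. The case $k=1$ is solved exactly by the Boole--Fr\'echet bounds $I(b)=[\max_i b_{\{i\}},\min(1,\sum_i b_{\{i\}})]$. Thus Theorem~\ref{thm:main} settles the approximability of both endpoints at every fixed order.

We derive the theorem from a many-one reduction in which the interval is either a single point or about as wide as it can be. The reduction allows $k$ to grow with $n$.

\begin{restatable}[A point or a wide interval]{theorem}{gap}
\label{thm:gap}
There are constants $c_0,C>0$, and for every $\eps>0$ a constant $c_\eps>0$, with the following property. Let $\Phi$ be a 3-CNF formula with $m$ clauses, let $p\in\{0,1\}$, and suppose that either
\begin{enumerate}
\item[(a)] $2\leq k\leq c_\eps\sqrt n$, $m\leq c_\eps n$, and $\theta_0=(1+\eps)k^2/n$; or
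\item[(b)] $3\leq k\leq c_0n$, $m\leq c_0n$, and $\theta_0=1-\exp(-C(1+k^2/n))$.
\end{enumerate}
Then in time $(n/k)^{O(k)}$ one can compute a rational vector $b$ indexed by $\F_{n,k}$, a realization of $b$, and a rational number $0<\theta\leq\theta_0$ such that
\begin{enumerate}
\item if $\Phi$ is satisfiable, then $I(b)\supseteq[\theta,1]$; and
\item if $\Phi$ is unsatisfiable, then $I(b)=\{1\}$ for $p=0$, and $I(b)=\{\theta\}$ for $p=1$.
\end{enumerate}
In case (a) with $k$ and $\eps$ fixed, the entries of $b$ have a common denominator $n^{O(1)}$.
\end{restatable}

\begin{remark}[Growing order]
Let $k=k(n)=o(n)$ be efficiently computable. By Theorem~\ref{thm:gap}, an algorithm that approximates either endpoint within a factor $(1-\eps)n/k^2$, for $2\leq k=o(\sqrt n)$, decides 3-SAT with one call on $n=O(m)$ events and $(n/k)^{O(k)}$ additional time. So does an algorithm with additive error below $\frac12\exp(-C(1+k^2/n))$, for $k\geq3$. The latter bound is tight up to the constant in the exponent when $k\gg\sqrt n$, since error $\exp(-\Omega(k^2/n))$ is then attained by a polynomial approximation of the disjunction~\cite{BCWZ,deWolf}. For $k=\Omega(n)$, Hailperin's program has size polynomial in the input, as noted in~\cite{KMM}.\footnote{We state these consequences as reductions and do not assume the Exponential Time Hypothesis, of which refutations have been announced; see~\cite[Sect.~2.5]{Gaspers}. For $k=n^{o(1)}$, an algorithm as above that runs in time polynomial in its input would solve every problem in NP in time $2^{N^{o(1)}}$ on inputs of length $N$.}
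\end{remark}

Two constants remain undetermined. One is the exponent in case (b). The other concerns arbitrary families $\F$ that contain all singletons. For these, the trivial factor is $n$ and Theorem~\ref{thm:main} rules out $(1/4-\eps)n$.

The proof has two ingredients. The first is a {\em switch}, a system of events whose union has a forced mass if $\Phi$ is unsatisfiable, and can shrink slightly if $\Phi$ is satisfiable. Since every intersection of order at most $k$ is specified, the difficulty is to write these numbers down without knowing a satisfying assignment. We do so by M\"obius inversion, which simulates a satisfying assignment up to order $k$ by assignments with few ones.

The second ingredient is an amplifier, which is easiest to see in Example~\ref{exa:wide}. Let the union of a switch play the role of the cell $[n]$ in the first realization. If the switch cannot shrink, it accounts for all pairwise intersections of the $n$ events, which are then disjoint outside it. If the switch can shrink to almost nothing, the second realization becomes available. For general $k$ we place one level of an interpolation formula on the switch. A bounded number of such steps turns the slight gap into the extremal one.

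\subsection*{Related work}

\paragraph*{Complexity of Boole's problem.}
Deciding feasibility is NP-hard by work of Pitowsky~\cite{Pitowsky} and others. The complexity of the optimal bounds for feasible input was raised in~\cite{BSTV,BL} and resolved in~\cite{KMM}, which is the closest earlier work. The reduction there for the minimum starts from fractional coloring and specifies the pairwise intersections only along the edges of a graph. It preserves ratios, so together with~\cite{FK,Zuckerman} it yields hardness within $n^{1-\eps}$ for such incomplete families. The reduction for the maximum uses $\F_{n,2}$. It is an oracle reduction through the ellipsoid method, and no approximation gap is derived from it. Our proof does not use either reduction.

\paragraph*{Approximate inclusion--exclusion.}
The estimates of Linial and Nisan~\cite{LN} were sharpened for large $k$ by Kahn, Linial, and Samorodnitsky~\cite{KLS}; see also Sherstov~\cite{Sherstov} and de Wolf~\cite{deWolf}. The lower bounds in this literature exhibit two distributions that agree up to order $k$, so they concern the width of $I(b)$. The pairs of symmetric measures in our amplifier come from this source, and they are closely related to the dual polynomials of \v{S}palek~\cite{Spalek} and of Bun and Thaler~\cite{BT}. What we add is a way to make one member of the pair available exactly when a formula is satisfiable. Gao and Gao~\cite{GG} recently proved lower bounds for estimating a union by adaptive intersection queries, in a model where computation is free.

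\paragraph*{Data mining and coverage functions.}
Tatti~\cite{Tatti} showed that maximizing the frequency of an itemset, given consistent frequencies for a downward-closed family, is NP-hard. His reduction also represents clauses by events, but the family is tailored to the formula and the objective is an intersection of some of the events. Bhaskar and Kumar~\cite{BK} study the related feasibility problem of extending a partial function to a coverage function.

\section{Moments, levels, and interpolation nodes}
\label{sect:preliminaries}

This section sets up notation and states two auxiliary propositions, whose proofs are deferred to the appendix. Throughout, $k\geq2$ is the order, and $\iv{\cdot}$ is the indicator of a statement.

A {\em measure} on a finite set $V$ of events is a function $\mu:2^V\to\mathbb R_{\geq0}$, with no restriction on its total mass. Its {\em atoms} are the sets $T$ with $\mu(T)>0$. We write $\delta_T$ for the unit mass at $T$, and $\otimes$ for the product of measures on disjoint sets of events. A measure on $V$ is also a measure on any superset of $V$. We identify $T$ with its indicator vector, so that each event $v\in V$ serves as a zero-one variable, and we put $\mu[g]=\sum_T\mu(T)g(T)$. The {\em moments} and the {\em union mass} of $\mu$ are
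\[
\mu_S=\sum_{T\supseteq S}\mu(T)\qquad\text{and}\qquad\|\mu\|=\sum_{T\neq\emptyset}\mu(T)\,.
\]
Both extend linearly to signed measures. We write $\mu\approx\nu$ if $\mu_S=\nu_S$ whenever $1\leq|S|\leq k$. In this case $\mu[g]=\nu[g]$ for every polynomial $g$ of degree at most $k$ without constant term. The following consequence will be used repeatedly:
\begin{equation}
\label{eq:support}
\parbox{0.82\textwidth}{if such a polynomial $g$ is nonnegative on $2^V$ and vanishes on the atoms of $\mu$, then it vanishes on the atoms of every measure $\nu\approx\mu$.}
\end{equation}

For a set $R$ of $r$ events, let $U_{R,t}$ be the uniform distribution on the $t$-element subsets of $R$. Its moment at a $d$-element subset of $R$ is $\binom td/\binom rd$. This is a polynomial of degree $d$ in $t$, and it vanishes at $t=0$ if $d\geq1$. To list realizations explicitly we need sparse versions of these distributions, which we obtain in the manner of Koller and Megiddo~\cite{KM}.

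\begin{restatable}[Sparse levels]{proposition}{sparse}
\label{prop:sparse}
Let $2k\leq n$ and $0\leq t\leq|R|\leq n$. In time $(n/k)^{O(k)}$ one can list the atoms and probabilities of a rational distribution $U\approx U_{R,t}$ on the $t$-element subsets of $R$.
\end{restatable}

A {\em node sequence} of order $d\geq0$ consists of integers $1=t_0<t_1<\cdots<t_d$. Its {\em weights} and its {\em excess} are
\[
w_i=\prod_{i'\neq i}\frac{t_{i'}}{|t_{i'}-t_i|}\qquad\text{and}\qquad A=\sum_{i\text{ odd}}w_i\,.
\]
Lagrange interpolation gives, for every univariate polynomial $P$ of degree at most $d$,
\begin{equation}
\label{eq:lagrange}
P(0)=\sum_{i=0}^d(-1)^iw_iP(t_i)\,.
\end{equation}
In particular, the weights with even index sum to $A+1$.

\begin{restatable}[Node sequences]{proposition}{nodes}
\label{prop:nodes}
Let $1\leq d<r$ be integers.
\begin{enumerate}
\item If $\kappa=d^2/(r-1)\leq1/10$, there is a node sequence of order $d$ with $t_d=r$ and $A\leq\kappa(1+2\kappa)$. For $d\geq2$ it also satisfies $w_{d-1},w_d\leq2A$.
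\item There is a node sequence of order $d$ with $t_d\leq r$ and $A\leq\exp(C_1(1+d^2/r))$, where $C_1$ is an absolute constant.
\item Let $r$ be even. Take a node sequence of order $k-2$ with excess $A$ and all nodes at most $t\leq r/4$, and append the nodes $r/2$ and $r$. The two new nodes have weights at most $w=2(4t/r)^{k-1}$, and the new excess is at most $3A+w$.
\end{enumerate}
The sequences in Items 1 and 2 can be computed in time polynomial in $r$.
\end{restatable}

\section{Hardness of approximately solving Boole's problem}
\label{sect:hardness}

In this section we prove Theorem~\ref{thm:gap} and deduce Theorem~\ref{thm:main} from it. Fix a 3-CNF formula $\Phi$ with $m\geq1$ clauses. A measure $\mu$ with $\mu(\emptyset)=0$ and $\|\mu\|=M$ is an {\em $(M,M')$-gadget} if
\begin{itemize}
\item when $\Phi$ is unsatisfiable, every measure $\nu\approx\mu$ has $\|\nu\|=M$, and
\item when $\Phi$ is satisfiable, some measure $\nu\approx\mu$ has $\|\nu\|=M'$.
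\end{itemize}
A {\em switch of cost $D$} is a $(D+1,D)$-gadget. The smaller the cost, the larger the relative gap. We begin with a switch on few events whose cost is very large.

\begin{lemma}[The initial switch]
\label{lem:initial}
Suppose that $80(m+k)\leq n$. In time $(n/k)^{O(k)}$ one can list a switch of cost at most $(n/k)^{9k}$ on at most $80(m+k)$ events.
\end{lemma}

\begin{proof}
We first rewrite $\Phi$ so that assignments with few ones violate few constraints. Introduce one variable for each occurrence of a variable in $\Phi$, and further variables $z_1,\ldots,z_m$. The constraints say that consecutive occurrences of the same variable are equal, that $z_1=1$, that $z_i=z_{i+1}$ for $i<m$, and that $z_i=1$ implies clause $i$, read on its own occurrences. There are at most $4m$ variables and $5m$ constraints. Each constraint involves at most four variables, and each variable lies in at most three constraints. Identify an assignment $a$ with its set of ones, and let $f(a)$ count the constraints that it violates. Then $\Phi$ is satisfiable if and only if $f(a)=0$ for some $a$. Since $f(\emptyset)=1$, we have
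\begin{equation}
\label{eq:few-violations}
f(a)\leq3|a|+1\,.
\end{equation}

\medskip\noindent{\em Construction.}
The events are
\begin{itemize}
\item an event $\omega$, and an event $e_{\varphi,\alpha}$ for each constraint $\varphi$ and each assignment $\alpha$ to the variables of $\varphi$;
\item an event $\sigma$, and an event $q_l$ for each $l\in K=[k-1]$; and
\item three blocks $Y_1,Y_2,Y_3$ of $25k$ events each.
\end{itemize}
Their number is at most $1+80m+76k$. For an assignment $a$, let $E(a)$ consist of $\omega$ and all $e_{\varphi,\alpha}$ such that $\alpha$ agrees with $a$.

A {\em state} is a pair $(s,L)$ with $s\in\{0,1\}$ and $L\subseteq K$. Put $d(L)=|K\setminus L|$. For a state and an integer $f$, let $\zeta(s,L,f)$ be the distribution of the following random set. It contains $\sigma$ if $s=1$, it contains $q_l$ for $l\notin L$, and it contains independent uniformly random subsets of $Y_1,Y_2,Y_3$ of sizes
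\begin{equation}
\label{eq:sizes}
(y_1,y_2,y_3)=
\begin{cases}
(f,\ 25d(L),\ 0)&\text{if $s=0$},\\
(25k,\ 25d(L)-f,\ f)&\text{if $s=1$}.
\end{cases}
\end{equation}
The distribution is defined when these sizes lie between $0$ and $25k$. In particular it is defined for $f=0$, where the sizes are $(25ks,25d(L),0)$, and we have $\zeta(0,K,0)=\delta_\emptyset$. Put
\[
\pi(s,L,a)=\delta_{E(a)}\otimes\zeta(s,L,f(a))
\qquad\text{and}\qquad
\D=\{(L,a):4|L|+|a|\leq4k\}\,.
\]
Call $(s,L,a)$ {\em easy} if $(L,a)\in\D$ and $(s,L)\neq(1,K)$. An easy triple has $|a|\leq4d(L)+4$, so \eqref{eq:few-violations} gives $f(a)\leq12d(L)+13\leq25k$. If also $s=1$, then $d(L)\geq1$ and hence $f(a)\leq25d(L)$. Thus $\pi(s,L,a)$ is defined for every easy triple. Our switch is
\[
\mu=\sum_{(s,L)\neq(0,K)}\zeta(s,L,0)\ +\ 2^k|\D|\sum_{(s,L,a)\text{ easy}}\pi(s,L,a)\,.
\]
We have $\mu(\emptyset)=0$ and $|\D|\leq2^{k-1}(en/4k)^{4k}\leq(n/k)^{4k}$. Hence $\|\mu\|\leq2^{k+2}|\D|^2\leq(n/k)^{9k}$. Each $\zeta$ or $\pi$ term has at most $2^{75k}$ atoms, which gives the time bound.

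\medskip\noindent{\em The unsatisfiable case.}
Let $y_i$ now denote the sum of the variables in $Y_i$, and let $F$ be the sum of the variables $e_{\varphi,\alpha}$ such that $\alpha$ violates $\varphi$. Every atom of $\mu$ satisfies
\begin{alignat}{2}
\label{eq:one-local}
\textstyle\sum_\alpha e_{\varphi,\alpha}&=\omega&\quad&\text{for every $\varphi$},\\
\label{eq:consistent}
e_{\varphi,\alpha}\,e_{\varphi',\alpha'}&=0&&\text{whenever $\alpha$ and $\alpha'$ disagree on a variable},\\
\label{eq:slack-one}
y_1-25k\sigma+y_3&=F\,,\\
\label{eq:slack-two}
y_2+y_3&=25\textstyle\sum_lq_l\,.
\end{alignat}
Let $\nu\approx\mu$. Apply \eqref{eq:support} to the products in \eqref{eq:consistent}, and to the squared differences of the two sides of the other equations. It follows that every atom $T$ of $\nu$ satisfies \eqref{eq:one-local}--\eqref{eq:slack-two}.

Suppose that $T$ contains no $q_l$, so that $y_2=y_3=0$ by \eqref{eq:slack-two}. If $\omega=\sigma=0$, then \eqref{eq:one-local} and \eqref{eq:slack-one} give $T=\emptyset$. If $\omega=\sigma=1$, then \eqref{eq:one-local} and \eqref{eq:consistent} define an assignment $a$ with $f(a)=F=y_1-25k\leq0$, which is impossible. Consequently, on the atoms of $\nu$,
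\[
\iv{T\neq\emptyset}=1-(1-\omega)(1-\sigma)\prod_{l\in K}(1-q_l)=1-(1-\omega-\sigma)\prod_{l\in K}(1-q_l)\,.
\]
The last expression has degree $k$ and no constant term. The same identity holds on the atoms of $\mu$, so $\|\nu\|=\|\mu\|$.

\medskip\noindent{\em The satisfiable case.}
Let $f(a^*)=0$. Then $\pi(s,L,a^*)$ is defined for all states, and we can form the signed measure
\[
\Delta=\sum_{s,L}(-1)^{s+d(L)}\bigl(\zeta(s,L,0)-\pi(s,L,a^*)\bigr)\,.
\]
We claim that $\Delta\approx0$. Let $1\leq|S|\leq k$. If $S$ avoids $\omega$ and all $e_{\varphi,\alpha}$, the two terms of each state have the same moment at $S$. Otherwise the first term has moment zero. The second then has either moment zero for all states, or the moment of $\zeta(s,L,0)$ at a fixed set of at most $k-1$ events. That moment is a polynomial of degree at most $k-1$ in the $k$ bits $s$ and $\iv{l\in L}$, so its alternating sum vanishes. This proves the claim. The total mass of $\Delta$ is zero and $\Delta(\emptyset)=1$, so $\|\Delta\|=-1$. Note also that $\pi(1,K,a^*)$ has coefficient $+1$ in $\Delta$.

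We next express the other terms $\pi(s,L,a^*)$ through easy triples. Fix $s$ and a set $S$ with $0\leq|S|\leq k$. Wherever $\pi(s,L,a)$ is defined, its moment at $S$ is the value of a polynomial $g(L,a)$ in the bits of $L$ and $a$. Namely, $g$ is the product of
\begin{itemize}
\item the factor $s$ if $\sigma\in S$, and the factor $1-\iv{l\in L}$ for each $q_l\in S$;
\item the factor $\iv{\text{$\alpha$ agrees with $a$}}$ for each $e_{\varphi,\alpha}\in S$; and
\item the factors $\binom{y_i}{|S\cap Y_i|}/\binom{25k}{|S\cap Y_i|}$, where $y_i$ is given by \eqref{eq:sizes} with $f=f(a)$.
\end{itemize}
Give each bit of $L$ degree $1$ and each bit of $a$ degree $1/4$. Since a constraint involves at most four variables, each event of $S$ contributes at most $1$ to the degree of $g$. The monomials in the multilinear form of $g$ are therefore indexed by members of $\D$, and M\"obius inversion gives
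\[
g(L,a^*)=\sum_{\substack{(L',a')\in\D\\L'\subseteq L,\ a'\subseteq a^*}}\ \sum_{\substack{L''\subseteq L'\\a''\subseteq a'}}(-1)^{|L'\setminus L''|+|a'\setminus a''|}\,g(L'',a'')\,.
\]
The coefficients do not depend on $S$. If $(s,L)\neq(1,K)$, then every triple $(s,L'',a'')$ that occurs is easy, because $\D$ is closed under taking subsets and $L''\subseteq L$. Hence $\pi(s,L,a^*)$ has the same moments up to order $k$ as a linear combination of easy terms with coefficients at most $|\D|$ in absolute value. Taking $S=\emptyset$ shows that the coefficients sum to one.

Substitute these combinations into $\Delta$ for all $(s,L)\neq(1,K)$, and call the result $\Delta'$. All atoms of the $\pi$ terms are nonempty, so $\Delta'\approx0$ and $\|\Delta'\|=-1$. In $\Delta'$, each easy term has coefficient at least $-2^k|\D|$, each $\zeta(s,L,0)$ has coefficient at least $-1$, and $\zeta(0,K,0)$ and $\pi(1,K,a^*)$ have coefficient $+1$. Thus $\nu=\mu+\Delta'$ is nonnegative, and it satisfies $\nu\approx\mu$ and $\|\nu\|=\|\mu\|-1$.
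\end{proof}

We now turn to the amplifier. With $p=0$ it produces a new switch, and with $p=1$ it reverses the direction of the gap.

\begin{lemma}[Amplification]
\label{lem:amplify}
Let $\mu$ be a switch of cost $D$ on $V$, and let $t_0,\ldots,t_k$ be a node sequence of order $k$ with weights $w_i$ and excess $A$. Let $p\in\{0,1\}$ with $(k,p)\neq(2,1)$. Let $h\in\{k-1,k\}$ have the parity of $p$, and let $H$ be the set of indices $i<h$ with that parity. Take a set $R$ of $t_k$ new events, and put
\[
\mu'=w_h\,\mu\otimes U_{R,t_h}+\sum_{i\in H}w_iU_{R,t_i}
\qquad\text{and}\qquad
D'=A+w_hD\,.
\]
Then $\mu'$ is a $(D'+1,D')$-gadget if $p=0$, and a $(D',D'+1)$-gadget if $p=1$.
\end{lemma}

\begin{proof}
Put $A_0=A+1$ and $A_1=A$, the sums of the weights of even and odd index. We have $\mu'(\emptyset)=0$ and $\|\mu'\|=w_hD+A_p$.

Suppose that $\Phi$ is satisfiable. Take $\nu\approx\mu$ with $\|\nu\|=D$, where we may assume $\nu(\emptyset)=0$, and put
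\[
\nu'=w_h\,\nu\otimes U_{R,t_h}+\sum_{i\not\equiv p\ (\mathrm{mod}\ 2)}w_iU_{R,t_i}\,.
\]
Let $1\leq|S|\leq k$. If $S$ meets $V$, then $\mu'_S=\nu'_S$ because $\mu\approx\nu$. If $S\subseteq R$, let $P(t)=\binom t{|S|}/\binom{t_k}{|S|}$. The total masses of $\mu$ and $\nu$ differ by one, so
\[
\mu'_S-\nu'_S=(-1)^p\sum_{i=0}^k(-1)^iw_iP(t_i)=(-1)^pP(0)=0
\]
by \eqref{eq:lagrange}. Thus $\nu'\approx\mu'$ and $\|\nu'\|=w_hD+A_{1-p}$, as required.

Suppose that $\Phi$ is unsatisfiable, and let $\nu\approx\mu'$. Write $\nu=\nu_1+\nu_2$, where $\nu_1$ is the restriction of $\nu$ to the sets that meet $V$. The marginal of $\nu$ on $V$ has the same moments as $w_h\mu$ in orders $1$ to $k$, so $\nu_1$ has total mass $w_h(D+1)$. Let $j$ be the sum of the variables in $R$. If $k\geq3$, apply \eqref{eq:support} to $v(j-t_h)^2$ for each $v\in V$. If $k=2$, then $t_h=|R|$, and we apply it to $v(t_h-j)$. In both cases $j=t_h$ on all atoms of $\nu_1$. Therefore every polynomial $P$ of degree at most $k$ with $P(0)=0$ satisfies
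\begin{equation}
\label{eq:remainder}
\nu_2[P(j)]=\mu'[P(j)]-w_h(D+1)P(t_h)=\sum_{i\in H}w_iP(t_i)\,.
\end{equation}
First take
\[
P(j)=j\,(j-1)^{1-p}\prod_{i\in H\setminus\{0\}}(j-t_i)^2\,.
\]
This polynomial has degree $h\leq k$, is nonnegative at the nonnegative integers, and vanishes at $t_i$ for all $i\in H$. By \eqref{eq:remainder}, every nonempty atom of $\nu_2$ has $j=t_i$ for some $i\in H$. Now take $P(j)=1-\prod_{i\in H}(1-j/t_i)$ in \eqref{eq:remainder} to obtain $\|\nu_2\|=\sum_{i\in H}w_i$. Hence $\|\nu\|=\|\mu'\|$.
\end{proof}

In the excluded case $(k,p)=(2,1)$, the polynomial $v(j-t_h)^2$ has too high a degree. We treat this case with a separate construction, which uses a small set of intermediate events.

\begin{lemma}[Reversal at order two]
\label{lem:pairs}
Let $k=2$, and let $\mu$ be a switch of cost $D\leq1$ on $V$. Let $G$ and $R$ be disjoint sets of $\ell\geq8$ and $r\geq8$ new events, and write $\beta_W$ for the uniform distribution on $2^W$. Then
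\[
\mu'=\mu\otimes\delta_{G\cup R}+\sum_{g\in G}\delta_{\{g\}}\otimes\beta_R
\]
is a $(D+1+\ell,\ \ell r/4)$-gadget.
\end{lemma}

\begin{proof}
Below, $g,g'$ range over distinct events of $G$, and $x,x'$ over distinct events of $R$. The moments of the sum $\sum_g\delta_{\{g\}}\otimes\beta_R$ are
\begin{equation}
\label{eq:pair-moments}
\begin{array}{ccccc}
\{g\}&\{g,g'\}&\{g,x\}&\{x\}&\{x,x'\}\\\hline
1&0&1/2&\ell/2&\ell/4
\end{array}\,.
\end{equation}

Suppose that $\Phi$ is unsatisfiable, and let $\nu\approx\mu'$. As in the previous proof, the atoms of $\nu$ that meet $V$ have total mass $D+1$. They all contain $G\cup R$, by \eqref{eq:support} applied to $v(1-g)$ and $v(1-x)$ for $v\in V$. The remaining part $\nu_2$ of $\nu$ thus has the moments \eqref{eq:pair-moments}. Its atoms contain at most one event of $G$, so $x(1-\sum_gg)$ is nonnegative on them. Since $\nu_2[x(1-\sum_gg)]=0$ for every $x$, each nonempty atom of $\nu_2$ contains exactly one event of $G$. Hence $\|\nu_2\|=\ell$ and $\|\nu\|=D+1+\ell$.

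Suppose that $\Phi$ is satisfiable. Take $\nu\approx\mu$ with $\nu(\emptyset)=0$ and $\|\nu\|=D$, and put
\[
\nu'=\nu\otimes\delta_{G\cup R}+\beta_G\otimes(3\delta_R+\delta_\emptyset)+\Bigl(\frac\ell4-2\Bigr)\delta_R+\frac\ell4\sum_{x\in R}\delta_{\{x\}}\,.
\]
The moments of $\nu'$ and $\mu'$ agree at sets that meet $V$. At the five types of sets in \eqref{eq:pair-moments}, the last three terms of $\nu'$ together have moments $2$, $1$, $3/2$, $1+\ell/2$, and $1+\ell/4$. Each exceeds the entry in \eqref{eq:pair-moments} by one, which makes up for the difference between the total masses of $\mu$ and $\nu$. So $\nu'\approx\mu'$. Since $\|\mu'\|\leq\ell r/4\leq\|\nu'\|$, a convex combination of $\mu'$ and $\nu'$ has union mass $\ell r/4$.
\end{proof}

Next we lower the cost of the initial switch, using only a small fraction of the $n$ events.

\begin{lemma}[A cheap switch]
\label{lem:cheap}
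For every $0<\eta\leq1$ there is a $c>0$ such that the following holds whenever $m\leq cn$ and $2\leq k\leq cn$. At most $37$ applications of Lemma~\ref{lem:amplify} to the switch of Lemma~\ref{lem:initial} give a switch on at most $\eta n$ events whose cost is at most $2^{k+3}$, and at most $\eta$ if $k\leq c\sqrt n$.
\end{lemma}

\begin{proof}
We choose $c$ small in terms of $\eta$, and note that this makes $n\geq2/c$ large. The initial switch then has at most $\eta n/3$ events. All applications of Lemma~\ref{lem:amplify} in this proof have $p=0$.

Let $r=2\lfloor\eta n/216\rfloor$. For small $c$ we have $8k/r\leq(k/n)^{1/2}\leq1/2$. The nodes $1,2,\ldots,k-1$ have weights $\binom{k-1}1,\ldots,\binom{k-1}{k-1}$, so their excess is at most $2^{k-1}$. Append $r/2$ and $r$. By Proposition~\ref{prop:nodes}(3), the two new weights are at most
\[
2(4k/r)^{k-1}\leq(8k/r)^{k/2}\leq(k/n)^{k/4}\leq1/2\,,
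\]
and the new excess is at most $2^{k+1}$. An application of Lemma~\ref{lem:amplify} with these nodes turns cost $D$ into cost at most $2^{k+1}+(k/n)^{k/4}D$. After $36$ applications, which add at most $\eta n/3$ events, the cost is at most
\[
2^{k+2}+(k/n)^{9k}(n/k)^{9k}\leq2^{k+3}\,.
\]

Now assume that $k\leq c\sqrt n$. Put $\Lambda=\lceil40/\eta\rceil$ and $t=\Lambda k^2+1$. There is a node sequence of order $k-2$ with nodes at most $t$ and excess at most $2/\Lambda$. For $k=2$ it is the single node $1$, and otherwise it is given by Proposition~\ref{prop:nodes}(1). Apply Proposition~\ref{prop:nodes}(3) with $r=8\Lambda t$, so that $w=2(2\Lambda)^{1-k}\leq2^{2-k}/\Lambda$. One more application of Lemma~\ref{lem:amplify} gives cost at most
\[
6/\Lambda+w+2^{k+3}w\leq39/\Lambda\leq\eta\,.
\]
It adds $8\Lambda t\leq16\Lambda^2k^2$ events, which is at most $\eta n/3$ for small $c$.
\end{proof}

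It remains to spend the rest of the events on one final step.

\gap*

\begin{proof}
It suffices to construct an $(M,M')$-gadget $\mu'$ on at most $n$ events such that $\theta:=M'/M\leq\theta_0$ if $p=0$, and $\theta:=M/M'\leq\theta_0$ if $p=1$, with $0<\theta<1$. Indeed, pad the gadget to $n$ events with events that occur in no atom, put $Z=\max(M,M')$, and let $b_S=\mu'_S/Z$. The realizations of $b$ are the measures $\nu/Z$ with $\nu\approx\mu'$ and $\|\nu\|\leq Z$, with the mass at $\emptyset$ adjusted to make the total one. So $\mu'$ itself provides a realization, and Items 1 and 2 follow from the definition of a gadget and the convexity of $I(b)$.

\medskip\noindent{\em Case (a).}
Choose $0<\eta\leq1/10$ with $(1+2\eta)^2/(1-2\eta)\leq1+\eps$, and let $c_\eps$ be small in terms of $\eta$. Lemma~\ref{lem:cheap} gives a switch of cost $D\leq\eta$ on a set $V$ of at most $\eta n$ events.

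If $(k,p)\neq(2,1)$, apply Lemma~\ref{lem:amplify} with the nodes of Proposition~\ref{prop:nodes}(1) for $d=k$ and $r=n-|V|$. Here $\kappa\leq k^2/((1-2\eta)n)\leq\eta$, and we obtain
\[
\theta=\frac{D'}{D'+1}\leq A+w_hD\leq(1+2\eta)A\leq(1+2\eta)^2\kappa\leq(1+\eps)\frac{k^2}n\,.
\]
If $(k,p)=(2,1)$, apply Lemma~\ref{lem:pairs} with $\ell=\lceil8/\eta\rceil$ and $r=n-|V|-\ell\geq(1-2\eta)n$. Then
\[
\theta=\frac{4(D+1+\ell)}{\ell r}\leq\frac{1+\eta}{1-2\eta}\cdot\frac4n\leq(1+\eps)\frac4n\,.
\]

\medskip\noindent{\em Case (b).}
Lemma~\ref{lem:cheap} gives a switch of cost $D\leq2^{k+3}$ on at most $n/2$ events. Put $r=2\lfloor n/4\rfloor$ and $t=\lfloor r/64\rfloor$, so that $1\leq k-2<t$ for small $c_0$. Take the sequence of order $k-2$ with nodes at most $t$ from Proposition~\ref{prop:nodes}(2), and append $r/2$ and $r$. In Proposition~\ref{prop:nodes}(3) we have $w\leq2\cdot16^{1-k}$, so $w(D+1)\leq1$. Lemma~\ref{lem:amplify} now gives
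\[
\frac1{1-\theta}=D'+1\leq3\exp\bigl(C_1(1+k^2/t)\bigr)+2\leq\exp\bigl(C(1+k^2/n)\bigr)
\]
for a suitable absolute constant $C$.

\medskip\noindent{\em Running time and denominators.}
The gadget arises from the initial switch in at most $38$ steps. In each step, replace every $U_{R,t}$ by its sparse version from Proposition~\ref{prop:sparse}. Do the same within $\beta_R$, which is a mixture of the $U_{R,t}$. This changes no moment of order at most $k$ and no total or union mass. Each step then multiplies the number of atoms by at most $(n/k)^{O(k)}$, and the weights $w_i$ have bit length polynomial in $n$. So we can list a realization, and compute $b$ from it, in time $(n/k)^{O(k)}$.

Finally, fix $k$ and $\eps$. The moments of the initial switch have a bounded common denominator, and its union mass is an integer of size $n^{O(1)}$. In each step the weights are at most $n^k$ and have the common denominator $\prod_{i<i'}(t_{i'}-t_i)\leq n^{k^2}$. The relevant moments of the $U_{R,t}$ have the common denominator $|R|(|R|-1)\cdots(|R|-k+1)$, and those of $\beta_R$ have denominator at most $4$. After at most $38$ steps, all $\mu'_S$ and $Z$ are therefore fractions with a common denominator $n^{O(1)}$ and numerators $n^{O(1)}$. The claim about $b_S=\mu'_S/Z$ follows.
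\end{proof}

\main*

\begin{proof}
We may assume that $\eps<1/2$. Given $\Phi$, choose $n=O(m)$ so that case (a) of Theorem~\ref{thm:gap} applies and $(1+\eps)k^2/n<2\eps$. The reduction runs in polynomial time. With $p=0$, the minimum of $I(b)$ is at most $\theta$ if $\Phi$ is satisfiable, and equals $1$ otherwise. With $p=1$, the maximum of $I(b)$ equals $1$ if $\Phi$ is satisfiable, and equals $\theta$ otherwise. We have
\[
\frac1\theta\geq\frac n{(1+\eps)k^2}>(1-\eps)\frac n{k^2}
\qquad\text{and}\qquad
1-\theta>2\Bigl(\frac12-\eps\Bigr)\,,
\]
so an approximation of either kind decides whether $\Phi$ is satisfiable.
\end{proof}

\appendix

\section{Omitted proofs}
\label{sect:proofs}

We use the following standard facts about the Chebyshev polynomial $\Ch_d$; see~\cite{Rivlin}. It satisfies $\Ch_d(\cos y)=\cos dy$ and $\Ch_d(\cosh y)=\cosh dy$. On $[-1,1]$ we have $|\Ch_d''|\leq d^4/3$, and for $y\geq0$ we have $\Ch_d(1+y)\geq1+d^2y$. A polynomial of degree at most $d$ that is bounded by $1$ in absolute value on $[-1,1]$ is bounded by $\Ch_d(y)$ at every $y\geq1$. For $r\geq2$ put
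\[
Q_{d,r}(t)=\Ch_d\Bigl(\frac{r+1-2t}{r-1}\Bigr)\qquad\text{and}\qquad\kappa=\frac{d^2}{r-1}\,.
\]
Since $1+2/(r-1)\leq\cosh(2/\sqrt{r-1})$, these facts give
\begin{equation}
\label{eq:cheb-zero}
1+2\kappa\leq Q_{d,r}(0)\leq\cosh(2\sqrt\kappa)\,.
\end{equation}

\linialnisan*

\begin{proof}
The case $n=1$ is trivial. Otherwise let $\lambda=Q_{k,n}(0)$ and $P(t)=(\lambda-Q_{k,n}(t))/(\lambda+1)$. Then $P(0)=0$, and $(\lambda-1)/(\lambda+1)\leq P\leq1$ on $[1,n]$. Write $P(t)=\sum_{d=1}^k\gamma_d\binom td$. For every realization $x$ of $b$,
\[
v:=\sum_{d=1}^k\gamma_d\sum_{|S|=d}b_S=\sum_Tx_TP(|T|)\,.
\]
Hence $v\leq1-x_\emptyset\leq v\,(1+2/(\lambda-1))$, and $2/(\lambda-1)\leq(n-1)/k^2$ by \eqref{eq:cheb-zero}.
\end{proof}

\sparse*

\begin{proof}
Let $N=|\F_{n,k}|\leq(en/k)^k$. By induction on $r$, we construct for each $0\leq t\leq r$ a suitable distribution on $[r]$ with at most $N+1$ atoms. The cases $t=0$ and $t=r$ are point masses. Otherwise,
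\[
U_{[r],t}=\frac tr\,\delta_{\{r\}}\otimes U_{[r-1],t-1}+\Bigl(1-\frac tr\Bigr)U_{[r-1],t}\,.
\]
Substituting the sparse versions on the right gives a distribution with the correct moments and at most $2N+2$ atoms. Consider the nonnegative weightings of these atoms that have total mass one and the correct moments of orders $1$ to $k$. They are described by at most $N+1$ equations with zero-one coefficients and right-hand sides $\binom td/\binom rd$. A basic feasible solution has at most $N+1$ atoms, and it can be found in time polynomial in $N$. Its bit length is polynomial in $N$ regardless of the earlier steps. There are $O(n^2)$ steps in all.
\end{proof}

\nodes*

\begin{proof}
For Item 1, let $Q=Q_{d,r}$ and $\tau_i=1+(r-1)\sin^2(i\pi/2d)$. Then $Q(\tau_i)=(-1)^i$ for all $i$, and $Q'(\tau_i)=0$ for $0<i<d$. Consecutive $\tau_i$ differ by at least $(r-1)\sin^2(\pi/2d)\geq1/\kappa\geq10$. Put $t_0=1$ and $t_d=r$, and for $0<i<d$ let $t_i$ be any integer within distance one of $\tau_i$. Since $|Q''|\leq4\kappa^2/3$ on $[1,r]$, Taylor's theorem gives $(-1)^iQ(t_i)\geq1-2\kappa^2/3$. The weights sum to $1+2A$, so \eqref{eq:lagrange} and \eqref{eq:cheb-zero} yield
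\[
(1-2\kappa^2/3)(1+2A)\leq Q(0)\leq\cosh(2\sqrt\kappa)\leq1+2\kappa+\kappa^2\,.
\]
For $\kappa\leq1/10$ this implies $A\leq\kappa+2\kappa^2$. Now let $d\geq2$ and $i\in\{d-1,d\}$. If $i$ is odd, then $w_i\leq A$. If $i$ is even, then $t_i\geq r/2$, because either $i=d$, or $d\geq3$ and $t_{d-1}\geq(r-1)\cos^2(\pi/2d)\geq\frac34(r-1)$. Taking $P(t)=t$ in \eqref{eq:lagrange} gives $w_it_i\leq rA$, so $w_i\leq2A$.

For Item 2 we use the theorem of Coppersmith and Rivlin~\cite{CR}. It provides absolute constants $\gamma_1,\gamma_2$ such that a polynomial of degree at most $d\leq N$ that is bounded by $1$ in absolute value at $0,1,\ldots,N$ is bounded by $\gamma_1\exp(\gamma_2d^2/N)$ on $[0,N]$. Consider the linear program that minimizes $\sum_{t\in[r]}|\lambda_t|$ subject to $\sum_t\lambda_tP(t)=P(0)$ for all $P$ of degree at most $d$. By duality, its value is the maximum of $P(0)$ over the polynomials of degree at most $d$ with $|P|\leq1$ on the integers $1,\ldots,r$. By the quoted theorem, the extremal property of $\Ch_d$, and \eqref{eq:cheb-zero}, this value is at most
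\[
\gamma_1\exp(\gamma_2\kappa)\cosh(2\sqrt\kappa)\leq\exp\bigl(C_1(1+d^2/r)\bigr)\,.
\]
A basic optimal solution is supported on a set of $d+1$ points. By uniqueness of interpolation, its entries there are the Lagrange coefficients for evaluation at zero. Shift these points down so that the least is $1$. This keeps all differences and increases no weight, so the resulting node sequence has the required excess.

For Item 3, the weight of an old node $t_i$ is multiplied by
\[
\frac{r/2}{r/2-t_i}\cdot\frac r{r-t_i}\leq2\cdot\frac43<3\,.
\]
The new weights are $w_{k-1}=2\prod_{i\leq k-2}t_i/(r/2-t_i)$ and $w_k=\prod_{i\leq k-2}t_i/(r-t_i)$. Each product has $k-1$ factors, all at most $4t/r$, so both weights are at most $w$. Exactly one of the two new indices is odd, which gives the bound on the excess.
\end{proof}

\end{document}
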